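\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\hk}{\mathsf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{\bf Sharp Exponential Contraction in Wasserstein Distances for SDEs with Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_t$ be the semigroup of an SDE on $\R^d$ with Lipschitz coefficients, whose drift is dissipative at large distances and whose diffusion matrix lies between $I$ and $\Lambda I$. We prove that for every $\eps>0$ there are $C,\lambda>0$ such that
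$$W_p(\mu_1P_t,\mu_2P_t)\le C\,p^{\sqrt{1-1/\Lambda}+\eps}\,\e^{-\lambda t}\,W_p(\mu_1,\mu_2),\qquad p\in[1,\infty),\ t\ge0.$$
The exponent $\sqrt{1-1/\Lambda}$ is optimal for all $\Lambda>1$ and $d\ge2$, even for the drift $-x$ and a smooth scalar diffusion coefficient. Thus, with multiplicative noise, the rate of contraction can always be taken independent of $p$, the prefactor in general cannot, and $W_\infty$-contraction may fail at every time. We also show that an arbitrarily small smooth perturbation of the Ornstein--Uhlenbeck process can destroy the log-Sobolev inequality for the invariant measure, and we prove a weaker inequality which always holds.
\end{abstract}

\section{Introduction}

Let $B_t$ be a $d$-dimensional Brownian motion and let $P_t$ be the Markov semigroup of the SDE
\begin{equation}\label{SDE}
\dd X_t=b(X_t)\,\dd t+\sigma(X_t)\,\dd B_t
\end{equation}
on $\R^d$. For $p\in[1,\infty]$, let $W_p$ be the $L^p$ Wasserstein distance for the Euclidean metric, and let $c_p(t)\in[0,\infty]$ be the least constant such that
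\begin{equation}\label{cp}
W_p(\mu_1P_t,\mu_2P_t)\le c_p(t)\,W_p(\mu_1,\mu_2)
\end{equation}
for all probability measures $\mu_1,\mu_2$. When $\sigma$ is constant and $\ip{b(x)-b(y)}{x-y}\le-\lambda|x-y|^2$, the synchronous coupling gives $c_p(t)\le\e^{-\lambda t}$ for every $p$. F.-Y.~Wang \cite{W} asked what remains of this under negative curvature. His goal was the estimate
\begin{equation}\label{goal}
c_p(t)\le c\,\e^{-\lambda t},\qquad t\ge0,\ p\ge1,
\end{equation}
with $c$ and $\lambda$ independent of $p$. He proved it for ultracontractive semigroups on manifolds whose Bakry--\'Emery curvature is bounded below.

For multiplicative noise such a bound is usually not available. The curvature in the metric $(\sigma\sigma^*)^{-1}$ involves the derivative of $\sigma\sigma^*$ along $b$, and a confining drift $b$ is unbounded. Accordingly, the results of \cite{W} on \eqref{SDE} are partial. They give exponential decay of $c_1(t)$ for drifts that are dissipative at large distances, extending Eberle \cite{Eb}. For $1<p<\infty$ they require either a dissipativity condition which becomes more restrictive as $p$ grows, or ultracontractivity, and in the latter case the prefactor is an unspecified function of $p$.

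Other work on $p>1$ concerns mainly additive noise. Luo and Wang \cite{LW} obtained a bound with rate $\lambda/p$ and an extra term $|x-y|^{1/p}$. Monmarch\'e proved exponential decay of $c_p(t)$ when the diffusivity is large enough in terms of $p$ \cite{M1}, and characterized when the synchronous coupling contracts \cite{M2}. In a different direction, Baudoin and Yang \cite{BY} recently showed that on symmetric Dirichlet spaces with volume doubling, the smoothing estimate $\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty$ implies $|\nabla P_tf|\le C\e^{Ct}P_t|\nabla f|$. This is the dual form of $c_\infty(t)\le C\e^{Ct}$. It is therefore natural to expect \eqref{goal} for uniformly elliptic SDEs with nice coefficients.

\medskip

In this paper we show that this expectation is wrong, and we find the correct statement. Suppose that $I\le\sigma\sigma^*\le\Lambda I$, and put
\begin{equation}\label{kappa}
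\kappa:=\sqrt{1-1/\Lambda}\in[0,1).
\end{equation}
Then the rate in \eqref{goal} can always be chosen independently of $p$, with no smallness assumption, while the worst-case prefactor is $p^{\kappa+o(1)}$.

Here is the heuristic behind the exponent. Seen from a trajectory of $b$ that starts far away, $\sigma$ is an arbitrarily fast function of time, so conditioned paths do not conserve energy. A path conditioned on an event of probability $\e^{-N}$ is only a quasi-minimizer of the kinetic energy, and its speed satisfies a reverse H\"older inequality with constant $\Lambda$. The extremal speeds are the powers $s^{\beta-1}$ with $1/\beta=1\pm\kappa$. They allow a momentum $N^{(1+\kappa)/2}$ at the beginning of the path and $N^{(1-\kappa)/2}$ at its end. A displacement of the starting point is then amplified by the ratio $N^\kappa$, and $W_p$ detects events with $N\approx p$.

Reverse H\"older inequalities for optimal trajectories were used by Cardaliaguet \cite{C} and Cannarsa and Cardaliaguet \cite{CC} to prove H\"older regularity for Hamilton--Jacobi equations. The latter paper also uses a cheap channel along a power curve to disprove Lipschitz regularity. Both ideas are essential here. The sharp exponents in one-dimensional reverse H\"older inequalities go back to \cite{DS}. We also use F\"ollmer's drift \cite{F}, the control approach to density estimates \cite{S}, and a variant of Ledoux's proof of Buser's inequality \cite{L}.

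\medskip

The results are stated in Section 2. Section 3 contains the preparations, and in particular the analysis of conditioned paths. The three theorems are proved in Sections 4--6.

\section{Main results and examples}

Write $a=\sigma\sigma^*$, where $\sigma$ takes values in the $d\times d$ matrices. We use the following conditions, with constants $K,\Lambda\ge1$.
\begin{itemize}
\item[(A1)] $b$ and $\sigma$ are $K$-Lipschitz, $|b(0)|\le K$, and $I\le a\le\Lambda I$.
\item[(A2)] $\ip{b(x)-b(y)}{x-y}\le K-K^{-1}|x-y|^2$ for all $x,y\in\R^d$.
\end{itemize}
The lower bound $a\ge I$ is a normalization, obtained by rescaling space. Throughout, $\kappa$ is given by \eqref{kappa}.

\subsection{Contraction in $W_p$}

\begin{thm}\label{T1}
Assume {\rm(A1)} and {\rm(A2)}. For every $\eps>0$ there are $C,\lambda>0$, depending only on $d,K,\Lambda,\eps$, such that
$$c_p(t)\le C\,p^{\kappa+\eps}\,\e^{-\lambda t},\qquad p\in[1,\infty),\ t\ge0.$$
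\end{thm}

Since $\kappa<1$, one always has $c_p(t)\le Cp\,\e^{-\lambda t}$ for some $C,\lambda>0$. For comparison, the synchronous coupling gives only $c_p(1)\le \e^{Cp}$. The next result shows that $\kappa$ cannot be lowered.

\begin{thm}\label{T2}
Let $d\ge2$, $\Lambda>1$ and $\eps>0$. There is a scalar function $\sigma\in C_b^\infty(\R^d)$, with $1\le\sigma^2\le\Lambda$ and $\|\nabla\sigma\|_\infty\le\eps$, such that the semigroup of
$$\dd X_t=-X_t\,\dd t+\sigma(X_t)\,\dd B_t$$
has the following properties.
\begin{enumerate}
\item[$(1)$] $\displaystyle\limsup_{p\to\infty}\frac{\log c_p(t)}{\log p}=\kappa$ for every rational $t>0$.
\item[$(2)$] $\displaystyle c_\infty(t)=\sup_{p<\infty}c_p(t)=\infty$ for every $t>0$. In particular, \eqref{goal} fails.
\end{enumerate}
\end{thm}

In this example It\^o's formula gives $c_p(t)\le\exp[-t+(d+p-2)\eps^2t/2]$ for $p\ge2$. So, for small $\eps$, the semigroup contracts $W_p$ with prefactor one up to any prescribed finite $p$, and still has no bound in $W_\infty$.

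\paragraph{Example 2.1.} Let $b(x)=-x+b_0(x)$, where $b_0$ is bounded and Lipschitz but otherwise arbitrary, and let $\sigma$ be Lipschitz with $I\le\sigma\sigma^*\le2I$. Then $c_p(t)\le Cp^{0.71}\e^{-\lambda t}$. No exponent below $1/\sqrt2$ is valid for the whole class when $d\ge2$. Note also that $\kappa\sim\sqrt{\Lambda-1}$ as $\Lambda\downarrow1$, so a variation of one percent in the diffusivity can already produce a growth close to $p^{1/10}$.

\subsection{Functional inequalities}

Under (A1) and (A2) there is a unique invariant probability measure $\mu$. In \cite[Theorem 2.6(2)]{W} a log-Sobolev inequality for $\mu$ is taken as a hypothesis. For additive noise, such inequalities for non-reversible invariant measures are proved in \cite{MW}. For multiplicative noise the hypothesis is not automatic.

\begin{thm}\label{T3}
\begin{enumerate}
\item[$(1)$] Assume {\rm(A1)} and {\rm(A2)}. Then $\mu$ satisfies the Poincar\'e inequality, and for every $\gamma\in(0,1-\kappa)$ there is $C>0$ such that
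\begin{equation}\label{FS}
\mu\big(f^2\log^\gamma(\e+f^2)\big)\le C\mu(|\nabla f|^2)+C,\qquad f\in C_b^1(\R^d),\ \mu(f^2)=1.
\end{equation}
\item[$(2)$] Let $d=2$, $n\ge1$ and $\eps\in(0,1/10)$. There are a smooth scalar $\sigma$ and a smooth $b$ with $\|\sigma-1\|_{C_b^n}+\|b+\mathrm{id}\|_{C_b^n}\le\eps$ such that \eqref{FS} with $\gamma=1$ fails for every $C$. In particular, $\mu$ satisfies no log-Sobolev inequality.
\end{enumerate}
\end{thm}

The equation in (2) is uniformly dissipative, so $\mu$ satisfies Talagrand's inequality $T_2$ by \cite{DGW}. That $T_2$ does not imply the log-Sobolev inequality was first shown in \cite{CG}. Here this happens for the equilibrium of an SDE arbitrarily close to the Ornstein--Uhlenbeck process.

We do not know whether $\eps$ can be removed from Theorem \ref{T1}, or whether the range of $\gamma$ in \eqref{FS} is optimal. Our constants depend on the dimension. For additive noise, Theorem \ref{T1} gives the prefactor $Cp^\eps$ and makes no claim about $p=\infty$.

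\section{Preparations}

In Sections 3 and 4, the constants $C,c>0$ may change from line to line. They depend only on $d,K,\Lambda$ and on the small parameters and the time horizon under consideration. We always write $q=p/(p-1)$.

Mollifying $a$ and $b$, and taking $\sigma=\sqrt a$, preserves (A1) and (A2) up to a controlled change of $K$. The transition laws converge weakly, and $W_p$ is lower semicontinuous. So in these two sections we assume that $b$ and $\sigma$ are smooth with bounded derivatives.

\subsection{Gradient and heat kernel estimates}

By Kuwada's duality \cite{K1,K2}, $c_p(t)$ is the supremum of $W_p(\delta_xP_t,\delta_yP_t)/|x-y|$. Hence it is nondecreasing in $p$ and tends to $c_\infty(t)$. For $1<p<\infty$ it is also the best constant in
\begin{equation}\label{dual}
|\nabla P_tf|\le c_p(t)\,(P_t|\nabla f|^q)^{1/q},\qquad f\ \text{bounded and Lipschitz}.
\end{equation}
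Under (A1), It\^o's formula gives $\E|\nabla_eX_t|^p\le\e^{Cp^2t}$ for unit vectors $e$ and $p\ge2$. Together with the Bismut--Elworthy--Li formula \cite{EL} and Burkholder's inequality, whose constant is $C\sqrt p$, this yields for $p\ge2$
\begin{align}
|\nabla P_tf|&\le\e^{Cpt}(P_t|\nabla f|^q)^{1/q},\label{jac}\\
|\nabla P_tf|&\le C\sqrt{p/t}\;\e^{Cpt}(P_t|f|^q)^{1/q}.\label{bis}
\end{align}
Let $\theta_t$ be the flow of $b$. By \cite[Theorem 1.2 and Remark 1.3]{MPZ} (see also \cite{DM}), under (A1) the transition density satisfies, for any fixed $T$ and $0<t\le T$,
\begin{equation}\label{gauss}
c\,t^{-d/2}\e^{-C|y-\theta_tx|^2/t}\le\hk_t(x,y)\le C\,t^{-d/2}\e^{-c|y-\theta_tx|^2/t}.
\end{equation}
Finally, (A1) and (A2) imply the hypothesis of \cite[Theorem 2.6(1)]{W}, which gives $c_1(t)\le C\e^{-ct}$. With \eqref{bis} we get
\begin{equation}\label{tv}
|\nabla P_tf|\le C\e^{-ct}\|f\|_\infty,\qquad t\ge1.
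\end{equation}

\subsection{A Harnack inequality with sharp constant}

\begin{lem}\label{LH}
Assume {\rm(A1)}. Let $t\le T$, let $0\le f\le1$ be not almost everywhere zero, and put $h(s,\cdot)=P_{t-s}f$. For $0\le s<s'<t$ and $x,y\in\R^d$, write
$$\tau=s'-s,\qquad \Delta=y-\theta_\tau x,\qquad \omega=\log\Big(2+\frac{\tau}{t-s'}\Big).$$
Then
\begin{equation}\label{H0}
\log h(s',y)-\log h(s,x)\le C|\Delta|^2/\tau+C\omega.
\end{equation}
Moreover, for every $\eta>0$ there is $\delta>0$ such that, for $\tau\le\delta$,
\begin{equation}\label{H1}
\log h(s',y)-\log h(s,x)\le\frac{1+\eta}2\ip{\Gamma^{-1}\Delta}{\Delta}+C\omega
\end{equation}
holds with $\Gamma=\tau I$. If in addition $|\Delta|\le\delta$, it also holds with $\Gamma=\int_0^\tau a(\theta_rx)\,\dd r$.
\end{lem}

\begin{proof}
Let $r=\min\{c_0\tau,t-s'\}$. We have $|z-\theta_{\tau+r}x|\le|z-\theta_ry|+C|\Delta|$. So for $c_0$ small enough, \eqref{gauss} gives
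$$\hk_{\tau+r}(x,z)\ge c\,(r/\tau)^{d/2}\,\e^{-C|\Delta|^2/\tau}\,\hk_r(y,z).$$
Integrating against $h(s'+r,z)\,\dd z$ proves \eqref{H0}.

Next, let $A_r=I$ or $A_r=a(\theta_rx)$, according to the case, so that $\Gamma=\int_0^\tau A_r\,\dd r$. Fix a small $\rho>0$ and put $\tau'=(1-\rho)\tau$, $\Gamma'=\int_0^{\tau'}A_r\,\dd r$ and $\zeta=\Gamma'^{-1}\Delta$. Note that $\Gamma'\ge(1-\Lambda\rho)\Gamma$. Let
$$\dd Y_r=(b(Y_r)+A_r\zeta)\,\dd r+\sigma(Y_r)\,\dd B_r,\qquad Y_0=x,\quad r\le\tau'.$$
By Gronwall's lemma, and since $\theta_r-\mathrm{id}$ is $Cr$-Lipschitz,
$$\|Y_r-\theta_rx\|_{L^2}\le C(|\Delta|+\sqrt\tau),\qquad \|\theta_{\rho\tau}Y_{\tau'}-y\|_{L^2}\le C(\tau|\Delta|+\sqrt\tau).$$
Girsanov's theorem and the entropy inequality give
$$\E\log h(s+\tau',Y_{\tau'})\le\log h(s,x)+\frac12\,\E\int_0^{\tau'}\ip{a(Y_r)^{-1}A_r\zeta}{A_r\zeta}\,\dd r.$$
In the first case the last term is at most $\frac12\ip{\Gamma'^{-1}\Delta}{\Delta}$, because $a\ge I$. In the second case it is at most $\frac12(1+C\sqrt\delta)\ip{\Gamma'^{-1}\Delta}{\Delta}$, because $a^{-1}$ is Lipschitz. Finally, by \eqref{H0},
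$$\log h(s',y)\le\E\log h(s+\tau',Y_{\tau'})+C\rho^{-1}(\tau|\Delta|^2+1)+C\omega,$$
and $\tau|\Delta|^2\le\Lambda\delta^2\ip{\Gamma^{-1}\Delta}{\Delta}$. Choosing first $\rho$ and then $\delta$ small, we obtain \eqref{H1}.
\end{proof}

\subsection{A reverse H\"older lemma}

\begin{lem}\label{LR}
Let $0\le\varphi\in L^2(0,R)$, $F(s)=\int_0^s\varphi^2$ and $G(s)=\int_0^s\varphi$. Let $\Lambda'>1$, $H\ge0$ and $0<r\le R$, and suppose that
$$F(s)\le\Lambda'G(s)^2/s+H,\qquad s\in[r,R].$$
Put $\kappa'=\sqrt{1-1/\Lambda'}$ and $\alpha_\pm=(1\pm\kappa')/(1\mp\kappa')$. Then, with constants depending only on $\Lambda'$,
$$c\,(r/R)^{\alpha_+}F(R)-CH\le F(r)\le C\,(r/R)^{\alpha_-}F(R)+CH.$$
\end{lem}

\begin{proof}
Let $\alpha=\alpha_\pm$ and $\beta=(1+\alpha)/2=1/(1\mp\kappa')$, so that $\beta^2=\alpha\Lambda'$. The function $\Psi(s)=s^{-\alpha}(F-H-\beta G^2/s)$ satisfies
$$\Psi'=s^{-\alpha}(\varphi-\beta G/s)^2+s^{-\alpha-1}\big(\beta^2G^2/s-\alpha(F-H)\big)\ge0$$
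almost everywhere on $[r,R]$. Recall that $G^2/s\le F$. For $\alpha=\alpha_-$ we have $\beta<1$, and $\Psi(r)\le\Psi(R)$ gives $(1-\beta)F(r)-H\le(r/R)^\alpha F(R)$. For $\alpha=\alpha_+$ we have $\beta/\Lambda'=1+\kappa'$, so
$$\kappa'(F(R)-H)\le-R^\alpha\Psi(R)\le-R^\alpha\Psi(r)\le(R/r)^\alpha(\beta F(r)+H).\qedhere$$
\end{proof}

\subsection{Conditioned paths}

The next proposition is the main step. It says how early the conditioning on a rare event can start to act, and how late it must still be acting.

\begin{prp}\label{P}
Assume {\rm(A1)}, and let $0<\eps<1-\kappa$ and $T\ge1$. There is $N_0$ with the following property. Let $t\in[1,T]$, $X_0=x$ and $0\le f\le1$, and suppose that $N:=-\log P_tf(x)\in[N_0,\infty)$. Put $h(s,\cdot)=P_{t-s}f$ and $\dd\Q=\e^Nf(X_t)\,\dd\PP$. Then, with $\Q$-probability at least $1-N^{-2}$,
\begin{align}
h(\tau,X_\tau)&\le\e^{N^\eps}h(0,x)&&\text{for }\tau=N^{-1-\kappa-\eps},\label{begin}\\
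h(t-\tau,X_{t-\tau})&\le1/2&&\text{for all }\tau\in[N^{-1+\kappa+\eps},1].\label{end}
\end{align}
\end{prp}

\begin{proof}
Let $\eta>0$ be small, depending on $\eps$. We take $N$ large and put $t'=t-N^{-3}$.

(a) \emph{The good event.} Let $\xi_s=\nabla\log h(s,X_s)$ and $u_s=\sigma(X_s)^*\xi_s$, so that $|\xi|\le|u|\le\sqrt\Lambda\,|\xi|$. By Girsanov's theorem there is a $\Q$-Brownian motion $W$ such that, on $[0,t']$,
$$\dd X_s=\big(b(X_s)+a(X_s)\xi_s\big)\dd s+\sigma(X_s)\,\dd W_s,\qquad \dd\log h(s,X_s)=\tfrac12|u_s|^2\dd s+\ip{u_s}{\dd W_s}.$$
Write $\int_0^s\ip u{\dd W}=\tilde W(\int_0^s|u|^2)$ for a one-dimensional Brownian motion $\tilde W$. By Gaussian tail bounds and a union bound, with probability at least $1-N^{-3}$,
$$|\tilde W(r')-\tilde W(r)|\le\eta(r'-r)+C\log N,\qquad 0\le r\le r'\le4N.$$
On this event $\int_0^{t'}|u|^2<4N$, since $\log h(s,X_s)$ starts at $-N$ and is never positive. The same time change applies to the coordinates of $\int\sigma\,\dd W$. We conclude that, with probability at least $1-N^{-2}$, we have $\int_0^{t'}|u|^2<4N$ and, for all intervals $I=[s,s']\subset[0,t']$,
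\begin{gather}
\Big|\log\frac{h(s',X_{s'})}{h(s,X_s)}-\frac12\int_I|u|^2\Big|\le\eta\int_I|u|^2+C\log N,\label{good}\\
\sup_{r\in I}\Big|\int_s^r\sigma(X)\,\dd W\Big|\le C\sqrt{(|I|\vee N^{-3})\log N}.\notag
\end{gather}
The rest of the proof is pathwise on this event.

(b) \emph{Reverse H\"older inequality.} Let $I=[s,s']\subset[0,t']$ have length $\tau\ge N^{-3}$. Put $F=\int_I|u|^2$, $G=\int_I|u|$ and $\Delta=X_{s'}-\theta_\tau X_s$. Gronwall's lemma gives
\begin{equation}\label{gron}
\begin{gathered}
\sup_{r\in I}|X_r-\theta_{r-s}X_s|\le C\big(G+\sqrt{\tau\log N}\big),\\
\Big|\Delta-\int_Ia(X)\xi\Big|\le C\big(\tau G+\sqrt{\tau\log N}\big).
\end{gathered}
\end{equation}
In Lemma \ref{LH} we have $\omega\le C\log N$. So, by \eqref{good} and \eqref{H1}, for $\tau\le\delta$,
\begin{equation}\label{FG}
(1-2\eta)F\le(1+\eta)\ip{\Gamma^{-1}\Delta}{\Delta}+C\log N.
\end{equation}
Take $\Gamma=\tau I$ and use $|a(X)\xi|\le\sqrt\Lambda\,|u|$. After decreasing $\delta$, we obtain
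\begin{equation}\label{RH}
F\le\Lambda'G^2/\tau+C\log N,\qquad \Lambda':=(1+10\eta)\Lambda,\quad N^{-3}\le\tau\le\delta.
\end{equation}
With \eqref{H0} in place of \eqref{H1}, the same inequality holds for all $\tau\ge N^{-3}$, with some constant $\Lambda_0>1$ instead of $\Lambda'$. Let $\kappa'$ and $\alpha_\pm$ be associated with $\Lambda'$ as in Lemma \ref{LR}. Note that $\kappa'\to\kappa$ as $\eta\to0$.

(c) \emph{Intervals with small displacement.} Suppose in addition that $\tau\le(\log N)^{-2}$ and $\tau F\le\delta_1$, where $\delta_1$ is small. Put $A_r=a(\theta_{r-s}X_s)$. Since $G^2\le\tau F$, \eqref{gron} shows that $|\Delta|\le\delta$ and $\|a(X_r)-A_r\|\le\eta$ on $I$. So \eqref{FG} holds with $\Gamma=\int_IA$. Let $\bar\xi=\Gamma^{-1}\int_IA\xi$. Below, $C_0$ denotes constants that do not depend on $\eta$. By \eqref{gron},
$$|\Delta-\Gamma\bar\xi|\le C_0\eta\sqrt{\tau F}+C\sqrt{\tau\log N}.$$
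Also $\ip{\Gamma\bar\xi}{\bar\xi}\le\int_I\ip{A\xi}\xi\le(1+\eta)F$. Thus \eqref{FG} gives $F\le\ip{\Gamma\bar\xi}{\bar\xi}+C_0\eta F+C\log N$, and therefore
$$\int_I|\xi-\bar\xi|^2\le\int_I\ip{A(\xi-\bar\xi)}{\xi-\bar\xi}=\int_I\ip{A\xi}{\xi}-\ip{\Gamma\bar\xi}{\bar\xi}\le C_0\eta F+C\log N.$$
Hence, if $I'$ is either half of $I$,
$$\big|\,\|\xi\|_{L^2(I')}-2^{-1/2}\|\xi\|_{L^2(I)}\big|\le C_0\sqrt\eta\,\|\xi\|_{L^2(I)}+C\sqrt{\log N}.$$
From now on let $F(s)$ denote either $\int_0^s|u|^2$ or $\int_{t'-s}^{t'}|u|^2$. We iterate the last inequality; the errors add up to a geometric series. With $\eta'=C_0\sqrt\eta$, we find
\begin{equation}\label{loc}
c\,(s/s_*)^{1+\eta'}F(s_*)-C\log N\le F(s)\le C\,(s/s_*)^{1-\eta'}F(s_*)+C\log N
\end{equation}
whenever $N^{-3}\le s\le s_*\le(\log N)^{-2}$ and $s_*F(s_*)\le\delta_1$.

(d) \emph{The beginning of the path.} Let $F(s)=\int_0^s|u|^2$. By \eqref{RH} and Lemma \ref{LR}, we have $F(s)\le C(Ns^{\alpha_-}+\log N)$ for $N^{-3}\le s\le\delta$. Since $1+\alpha_-=2/(1+\kappa')$, the choice
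$$s_1=N^{-(1+\kappa')/2}/\log N$$
gives $s_1F(s_1)\le\delta_1$ for large $N$. Then \eqref{loc} yields $F(s_1^2)\le Cs_1^{-\eta'}+C\log N$. If $\eta$ is so small that $\eta'<\eps$ and $\kappa'<\kappa+\eps$, then $F(s_1^2)\le N^\eps/2$ and $s_1^2\ge N^{-1-\kappa-\eps}$. So \eqref{begin} follows from \eqref{good}.

(e) \emph{The end of the path.} If $\log h(t',X_{t'})\le-N/2$, then \eqref{end} follows at once from \eqref{good}. Otherwise let $F(s)=\int_{t'-s}^{t'}|u|^2$. By \eqref{good}, $F(t')\ge N/2$. Apply Lemma \ref{LR} first on $[\delta,t']$ with $\Lambda_0$, and then on $[s,\delta]$ with $\Lambda'$. This gives $F(s)\ge cNs^{\alpha_+}-C\log N$ for $N^{-3}\le s\le\delta$. Since $1+\alpha_+=2/(1-\kappa')$, the choice
$$s_2=N^{-(1-\kappa')/2}\log N$$
gives $s_2F(s_2)\ge\delta_1$ for large $N$. By continuity there is $s_3\le s_2$ with $s_3F(s_3)=\delta_1$.

Put $\tau_0=s_2^{2/(1+2\eta')}$. If $s_3\le\tau_0$, then $F(\tau_0)\ge\delta_1/s_2$. If $s_3>\tau_0$, then \eqref{loc} with $s_*=s_3$ gives
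$$F(\tau_0)\ge c\,\tau_0^{1+\eta'}s_2^{-2}-C\log N=c\,\tau_0^{-\eta'}-C\log N.$$
In both cases $F(\tau_0)\ge N^c$. For small $\eta$ we also have $\tau_0+N^{-3}\le N^{-1+\kappa+\eps}$. Since $h\le1$, \eqref{good} on $[t-\tau,t']$ now gives \eqref{end}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We may assume that $\eps<1-\kappa$. Fix $x$ and write $\nu_t=\delta_xP_t$. No constant below depends on $x$, on $t\ge1$, or on $p$. The first lemma collects what is needed for large times.

\begin{lem}\label{L1}
Assume {\rm(A1)} and {\rm(A2)}. Then
\begin{equation}\label{long}
c\,\e^{-C|z|^2}\le\hk_t(x,\theta_tx+z)\le C\e^{-c|z|^2},\qquad t\ge1,\ z\in\R^d.
\end{equation}
Moreover, there are $m\ge2$ and $T\ge1$ such that
\begin{equation}\label{hyp}
\|P_Tf\|_{L^{2m}(\nu_s)}\le C\|f\|_{L^m(\nu_{s+T})},\qquad s\ge0.
\end{equation}
\end{lem}

\begin{proof}
Let $X_0=y$ and $Z_s=X_s-\theta_sx$. Put $c_0=1/(2\Lambda K)$ and $\gamma_s=c_0\e^{(s-t)/K}$. By (A2) and It\^o's formula, $\exp(\gamma_s|Z_s|^2-C\int_0^s\gamma)$ is a supermartingale on $[0,t]$. Hence
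\begin{equation}\label{mom}
\E\,\e^{c_0|Z_t|^2}\le C\exp\big(c_0\e^{-t/K}|y-x|^2\big),\qquad t\ge0.
\end{equation}
Write $\hk_t(y,\cdot)=\E\,\hk_1(X_{t-1},\cdot)$ and use \eqref{gauss} and \eqref{mom}. This proves \eqref{long}, and also
$$\hk_t(y,\theta_tx+z)\le C\exp\big(-c|z|^2+C\e^{-t/K}|y-x|^2\big),\qquad t\ge1.$$
Use this bound with $\theta_sx$ in place of $x$, together with the lower bound in \eqref{long}. For $m$ large, independently of $T\ge1$, H\"older's inequality gives
$$|P_Tf(y)|\le C\|f\|_{L^m(\nu_{s+T})}\exp\big(C\e^{-T/K}|y-\theta_sx|^2\big).$$
For large $T$, \eqref{hyp} now follows from \eqref{mom}.
\end{proof}

The next lemma estimates both sides of \eqref{dual} on a single layer of a function.

\begin{lem}\label{L2}
Assume {\rm(A1)} and {\rm(A2)}. Let $t\ge1$, $k\ge1$, and let $g:\R^d\to[0,1]$ be Lipschitz with
$$\nu_t(g>0)\le2^{-k},\qquad \nu_t(g=1)\ge2^{-k-1}.$$
Then, for some $\lambda>0$ and all $p\ge2$,
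\begin{align}
|\nabla P_tg|(x)&\le C\,2^{-k}\,k^{(1+\kappa)/2+2\eps}\,\e^{-\lambda t},\label{up}\\
2^{-k/q}&\le C\,p^\eps\,k^{-(1-\kappa-\eps)/2}\,\|\nabla g\|_{L^q(\nu_t)}.\label{cap}
\end{align}
For $t=1$, both estimates hold under {\rm(A1)} alone.
\end{lem}

\begin{proof}
(a) We first prove
\begin{equation}\label{up0}
|\nabla P_tg|(x)\le C\,2^{-k}k^{(1+\kappa)/2+\eps}.
\end{equation}
For bounded $k$ this follows from \eqref{bis}. For large $k$, apply Proposition \ref{P} with horizon $1$ and $f=P_{t-1}g$. Then $|N-k\log2|\le\log2$. Let $\tau=N^{-1-\kappa-\eps}$ and $R=\e^NP_{t-\tau}g$, and split $R=R_1+R_2$ with $R_2=R1_{\{R>\exp(N^\eps)\}}$. We have $P_\tau R_1(x)\le1$ and $R_2\le\e^N$, while \eqref{begin} says that $P_\tau R_2(x)\le N^{-2}$. Apply \eqref{bis} at time $\tau\le1/N$, with exponent $p=N^\eps$ for $R_1$ and $p=N$ for $R_2$. Since $(P_\tau R_i^q)^{1/q}\le\|R_i\|_\infty^{1/p}(P_\tau R_i)^{1/q}$, we get
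$$\e^N|\nabla P_tg|(x)\le C\tau^{-1/2}\big(N^{\eps/2}+N^{1/2}N^{-1}\big).$$
This proves \eqref{up0}.

(b) We add the decay in time. For bounded $f$ and $s\ge1$, \eqref{bis} and Jensen's inequality give $|\nabla P_sf|(x)\le C\|f\|_{L^{3/2}(\nu_s)}$. Normalize $\|f\|_{L^2(\nu_s)}=1$. Apply this bound to $f1_{\{|f|>M\}}$ and \eqref{tv} to $f1_{\{|f|\le M\}}$. The total is at most $C(M^{-1/3}+M\e^{-cs})$. Optimizing in $M$ gives
\begin{equation}\label{l2}
|\nabla P_sf|(x)\le C\e^{-cs}\|f\|_{L^2(\nu_s)},\qquad s\ge1.
\end{equation}
The map $P_T:L^1(\nu_{s+T})\to L^1(\nu_s)$ is a contraction. By interpolation with \eqref{hyp}, for $p\ge2$ it maps $L^q(\nu_{s+T})$ into $L^{\tilde q}(\nu_s)$ with norm at most $C^{1/p}$, where the conjugate of $\tilde q$ is $\tilde p=\frac{2m-2}{2m-1}\,p$. Start from $p=k+1$ and iterate until the exponent $p$ is at most $2$. This takes $n\le C\log(k+1)$ steps, and the product of the norms is bounded. So, if $t\ge nT+1$,
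$$\|P_{nT}g\|_{L^2(\nu_{t-nT})}\le C\|g\|_{L^{1+1/k}(\nu_t)}\le C2^{-k}.$$
Together with \eqref{l2} this gives $|\nabla P_tg|(x)\le C2^{-k}k^{C}\e^{-ct}$. For $t<nT+1$ the same bound follows from \eqref{up0}. A weighted geometric mean of this bound and \eqref{up0} gives \eqref{up}.

(c) We claim that
\begin{equation}\label{var}
P_\tau g^2-(P_\tau g)^2\le C\,p^\eps\,\tau^{q/2}P_\tau|\nabla g|^q,\qquad 0<\tau\le1.
\end{equation}
The left side equals $\int_0^\tau P_{\tau-s}|\sigma^*\nabla P_sg|^2\dd s$, so it suffices to show that
\begin{equation}\label{var1}
|\nabla P_sg|^2\le Cp^\eps s^{q/2-1}P_s|\nabla g|^q,\qquad 0<s\le1.
\end{equation}
By \eqref{bis}, $|\nabla P_sg|\le Cs^{-1/2}$. Put $q_0=1+\eps$. If $s\le1/p$ or $q\ge q_0$, then \eqref{jac} gives $|\nabla P_sg|^q\le CP_s|\nabla g|^q$, and \eqref{var1} follows. Otherwise use \eqref{jac} with the fixed exponent $q_0$ on a time interval of length $s-1/p$:
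$$|\nabla P_sg|^{q_0}\le CP_{s-1/p}|\nabla P_{1/p}g|^{q_0}\le Cp^{(q_0-q)/2}P_s|\nabla g|^q.$$
Multiplying by $|\nabla P_sg|^{2-q_0}\le Cs^{q_0/2-1}$ gives \eqref{var1} again.

(d) We prove \eqref{cap} for large $k$. Let $A=\{g>0\}$, $\nu_t(A)=\e^{-N}$ and $\Q=\PP(\,\cdot\mid X_t\in A)$. We claim that, for $\tau=Ck^{-1+\kappa+\eps}$,
\begin{equation}\label{sens}
\Q\big(P_\tau1_A(X_{t-\tau})>1/2\big)\le1/4.
\end{equation}
For $t\le T+1$ this is \eqref{end}. For $t>T+1$, put $H=P_T1_A$. By \eqref{hyp},
$$\Q\big(H(X_{t-T})>\e^{-N/(4m)}\big)\le\e^N\e^{N/2}\,\nu_{t-T}(H^{2m})\le C\e^{-N/2}.$$
Under $\Q$, given $X_{t-T}=y$, the rest of the path has the law considered in Proposition \ref{P} with starting point $y$, horizon $T$ and $f=1_A$. If $H(y)\le\e^{-N/(4m)}$, the parameter of that proposition is at least $N/(4m)$. So \eqref{sens} follows from \eqref{end}.

At points where $P_\tau1_A\le1/2$, the Cauchy--Schwarz inequality gives $P_\tau g^2-(P_\tau g)^2\ge\frac12P_\tau g^2$. Integrate \eqref{var} with respect to $\nu_{t-\tau}$ and use \eqref{sens}:
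$$Cp^\eps\tau^{q/2}\nu_t(|\nabla g|^q)\ge\tfrac12\,\PP\big(g(X_t)=1,\ P_\tau1_A(X_{t-\tau})\le\tfrac12\big)\ge\tfrac12\big(2^{-k-1}-2^{-k-2}\big).$$
This is \eqref{cap}.

(e) For bounded $k$, \eqref{long} gives a ball of bounded radius, centred at $\theta_tx$, in which both $\{g=0\}$ and $\{g=1\}$ have Lebesgue measure at least $c$, and on which $\hk_t(x,\cdot)\ge c$. The $L^1$ Poincar\'e inequality on this ball gives $\nu_t(|\nabla g|)\ge c$, which implies \eqref{cap}.

For $t=1$, step (b) and \eqref{hyp} are not needed, and \eqref{long} follows from \eqref{gauss}. So (A2) is not used.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By monotonicity in $p$ we may assume that $p\ge2$. Let $t\ge1$, and let $f$ be bounded and Lipschitz. Subtracting a median and treating the positive and negative parts separately, we may assume that $f\ge0$ and $\nu_t(f>0)\le1/2$. For $k\ge1$ put
$$r_k=\inf\{r\ge0:\nu_t(f>r)\le2^{-k}\},\qquad \ell_k=r_{k+1}-r_k,\qquad D_k=\{r_k<f<r_{k+1}\}.$$
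When $\ell_k>0$, the function $g_k=\min\{(f-r_k)_+/\ell_k,1\}$ satisfies the hypotheses of Lemma \ref{L2}, and $\ell_k\nabla g_k=1_{D_k}\nabla f$ almost everywhere. So \eqref{cap} gives
\begin{equation}\label{layer}
\ell_k\le C\,p^\eps\,2^{k/q}\,k^{-(1-\kappa-\eps)/2}\,\|1_{D_k}\nabla f\|_{L^q(\nu_t)}.
\end{equation}
We have $f=\sum_k\ell_kg_k$ with uniform convergence, and the sets $D_k$ are disjoint. By \eqref{up}, \eqref{layer} and H\"older's inequality,
\begin{align*}
|\nabla P_tf|(x)&\le Cp^\eps\e^{-\lambda t}\sum_{k\ge1}2^{-k/p}k^{\kappa+3\eps}\|1_{D_k}\nabla f\|_{L^q(\nu_t)}\\
&\le Cp^\eps\e^{-\lambda t}\Big(\sum_{k\ge1}2^{-k}k^{p(\kappa+3\eps)}\Big)^{1/p}\|\nabla f\|_{L^q(\nu_t)}
\le Cp^{\kappa+4\eps}\e^{-\lambda t}\|\nabla f\|_{L^q(\nu_t)}.
\end{align*}
By \eqref{dual}, this proves the theorem for $t\ge1$, with $4\eps$ in place of $\eps$.

For $0<t<1$, the process $s\mapsto t^{-1/2}X_{ts}$ solves an SDE satisfying (A1) with the same constants, and its constant \eqref{cp} at time $1$ equals $c_p(t)$. The estimate at time $1$ used only (A1). Hence $c_p(t)\le Cp^{\kappa+4\eps}$, and the proof is complete.
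\end{proof}

\section{Proof of Theorem \ref{T2}}

We first build a one-dimensional diffusion with a time-dependent coefficient. We then let the first coordinate of the SDE play the role of time.

Fix $t>0$ and $\kappa_1\in(0,\kappa)$. Put $S=(\e^{2t}-1)/2$ and $\beta_\pm=1/(1\mp\kappa_1)$, and choose constants
$$\Lambda_1:=(1-\kappa_1^2)^{-1}<\Lambda_2<\Lambda_3<\Lambda.$$
In this section constants may depend on these data, but not on the large parameter $L$ introduced below. The notation $o(1)$ refers to $L\to\infty$.

\medskip
(a) \emph{The velocity profile.} On $(0,n)$ let $v_0(s)$ equal $s^{\beta_--1}$ for $s\le1$, equal $1$ for $1\le s\le n-1$, and equal $(n-s)^{\beta_+-1}$ for $s\ge n-1$. We claim that, for $n$ large,
\begin{equation}\label{rh0}
|I|\int_Iv_0^2\le\Lambda_1\Big(\int_Iv_0\Big)^2\quad\text{for all intervals }I\subset(0,n).
\end{equation}
Let $\beta=\beta_\pm$, so that $\Lambda_1=\beta^2/(2\beta-1)$. For $0\le r\le1$ let $G=\int_r^1s^{\beta-1}\dd s$ and $F=\int_r^1s^{2\beta-2}\dd s$. By the inequality of arithmetic and geometric means, and since $2-1/\beta\le\beta$,
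\begin{align*}
(2\beta-1)\big(\Lambda_1G^2-(1-r)F\big)&=r+r^{2\beta-1}-2r^\beta\ge0,\\
(2\beta-1)\big(2\Lambda_1G-F-(1-r)\big)&=r^{2\beta-1}+(2\beta-1)r-2\beta r^\beta\ge0.
\end{align*}
Hence $\Lambda_1(G+l)^2\ge(F+l)(1-r+l)$ for all $l\ge0$. Together with scaling, this proves \eqref{rh0} for intervals that meet at most one of the two power pieces. The remaining intervals contain $[1,n-1]$, and for them \eqref{rh0} holds once $n$ is large.

Fix such an $n$. Smooth the two corners of $v_0$, keeping it nonincreasing, so slightly that \eqref{rh0} holds with $\Lambda_2$. For large $L$ put
$$w=\log L,\qquad r_\pm=(w^2/L)^{1/\beta_\pm},\qquad v(s)=L\,v_0\big(r_-+(n-r_--r_+)s/S\big),\quad s\in[0,S].$$
Then
\begin{equation}\label{v}
\begin{gathered}
|I|\int_Iv^2\le\Lambda_2\Big(\int_Iv\Big)^2,\qquad 0\le-v'\le\frac{Cv^2}{w^2},\qquad \int_0^Sv^2\le CL^2,\\
v(0)=L^{1+\kappa_1+o(1)},\qquad v(S)=L^{1-\kappa_1+o(1)}.
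\end{gathered}
\end{equation}

\medskip
(b) \emph{The coefficient.} Let $\gamma(s)=\int_0^sv$. For $(s,z)\in[0,S]\times\R$ write $y=(z-\gamma(s))/w$, and put
$$\psi(y)=\frac y{\Lambda_3}-\eta\log\cosh y,\qquad \phi(s,z)=\frac1{2\Lambda_3}\int_0^sv^2+v(s)\,w\,\psi(y).$$
We choose $\eta>0$ so small that $\psi'$ takes values in an interval $[c_0,c_1]\subset(0,1)$, and $(2\psi'-1/\Lambda_3)/\psi'^2$ takes values in a compact subset of $(1,\Lambda)$. This is possible because the last expression equals $\Lambda_3$ when $\psi'=1/\Lambda_3$. Fix $\rho\in(c_1,1)$ and $R>3$ with $(R-3)\rho\ge c_1R+1$. Define
$$a_*:=\frac{-2\partial_s\phi}{(\partial_z\phi)^2+\partial_z^2\phi}=\frac{2\psi'-1/\Lambda_3-2wv'\psi/v^2}{\psi'^2+\psi''/(vw)}.$$
By \eqref{v}, the denominators are positive for large $L$, and
\begin{equation}\label{astar}
a_*=(2\psi'-1/\Lambda_3)/\psi'^2+o(1)\quad\text{uniformly for }-R\le y\le2.
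\end{equation}
For $y\ge2$ we have $-v'\psi\ge0$, so $a_*>1$ there as well. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put
$$a=1+\chi(y)(a_*-1),\qquad \dd Y_s=\sqrt{a(s,Y_s)}\,\dd B_s,$$
where $B$ is one-dimensional. Then $1\le a\le\Lambda$ and $\partial_z^ja=O(w^{-j})$ for $j\ge1$. Since $a\le a_*$ on $\{y\ge-R\}$, with equality on $\{|y|\le1\}$, the process $\e^{\phi(s,Y_s)}$ is a supermartingale while $y\ge-R$ and a martingale while $|y|\le1$.

\medskip
(c) \emph{An upper bound.} Fix $s_1\in[0,S]$, and for $s\le s_1$ let
$$h(s,z)=\E\big[\e^{\phi(s_1,Y_{s_1})}1_{\{|y(s_1,Y_{s_1})|\le1\}}\,\big|\,Y_s=z\big].$$
We claim that, for large $L$,
\begin{equation}\label{hup}
h\le\e^\phi\quad\text{on }\{y\ge-R\}.
\end{equation}
Let $M<\infty$ be the supremum of $h\e^{-\phi}$ on this set. It suffices to prove that $h\le\frac12M\e^\phi$ on $\{y=-R\}$. Indeed, optional stopping then gives $M\le\max\{1,M/2\}$.

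Start $Y$ at a point $(s,z)$ with $y=-R$. It is a Brownian motion until it reaches $\{y=-2\}$, and it contributes to $h$ only if this happens before $s_1$. Cut $[s,s_1]$ into at most $CL$ intervals, on each of which $\gamma$ increases by at most $w$. For such an interval with right endpoint $s'$, put $\tau=s'-s$, $G=\int_s^{s'}v$ and $F=\int_s^{s'}v^2$. To reach $\{y=-2\}$ during this interval, $Y$ has to rise by at least $G+(R-3)w$ within time $\tau$. At the hitting point, $\phi$ exceeds $\phi(s,z)$ by at most $F/(2\Lambda_3)+c_1Rv(s)w$. So the contribution of the interval to $h(s,z)\e^{-\phi(s,z)}$ is at most $M\e^{J}$, where by \eqref{v}
$$J=\frac F{2\Lambda_3}+c_1Rv(s)w-\frac{(G+(R-3)w)^2}{2\tau}\le-cF-(R-3)\,w\,\frac G\tau+c_1Rv(s)w.$$
If $v(s')\ge\rho v(s)$, then $G/\tau\ge\rho v(s)$, and so $J\le-v(s)w$. Otherwise
$$(1-\rho)v(s)\le\int_s^{s'}|v'|\le CF/w^2,$$
and again $J\le-v(s)w$ for large $L$. Since $CL\,\e^{-v(S)w}\le1/2$, \eqref{hup} follows.

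\medskip
(d) \emph{A test function.} Let $f_{s_1}(z)=\chi(2y)\,\e^{\phi(s_1,z)}$ with $y=y(s_1,z)$, and write $Y^z$ for the solution with $Y_0=z$. Let $\mathcal T$ be the exit time of $Y^0$ from $\{|y|<1/2\}$. The bounded martingale $\e^{\phi(s\w\mathcal T,Y^0_{s\w\mathcal T})}$ starts at $1$ and defines a probability measure. Under this measure, by \eqref{astar}, the drift of $Y^0_s-\gamma(s)$ before $\mathcal T$ is
$$a\,\partial_z\phi-v=v\Big(1-\frac1{\Lambda_3\psi'(y)}+o(1)\Big).$$
It points towards $0$ when $1/4\le|y|\le1/2$. So $\mathcal T\le S$ forces the martingale part to oscillate by at least $w/4$, and this has probability $O(w^{-2})$. Therefore $\E f_{s_1}(Y^0_{s_1})\ge1/2$ for large $L$.

On the other hand, let $\ell=(\log4)/(c_0v(0))$. By \eqref{hup}, $\E f_{s_1}(Y^{-\ell}_{s_1})\le\e^{\phi(0,-\ell)}\le1/4$. Moreover $|f_{s_1}'|\le Cv(s_1)\e^\phi1_{\{|y|\le1\}}$, and $\phi\le CL^2$ on $\{|y|\le1\}$. Take $p=L^2$ and use \eqref{hup} once more. We obtain
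\begin{equation}\label{test}
\E f_{s_1}(Y^0_{s_1})-\E f_{s_1}(Y^{-\ell}_{s_1})\ge\frac14,\qquad \sup_{-\ell\le z\le0}\big(\E|f_{s_1}'(Y^z_{s_1})|^q\big)^{1/q}\le Cv(s_1),
\end{equation}
uniformly in $s_1\in[0,S]$.

\medskip
(e) \emph{Embedding into the SDE.} Extend $a$ to a smooth function $\R^2\to[1,\Lambda]$ which equals $1$ outside a compact set and for $s$ outside a small neighbourhood of $[0,S]$, keeping $\partial_z^ja=O(w^{-j})$. Let $\vartheta(r)=(\e^{2r}-1)/2$ and $\tilde\sigma(r,z)=a(\vartheta(r),\e^rz)^{1/2}$. The process $Z^z_r=\e^{-r}Y^z_{\vartheta(r)}$ is a weak solution of
$$\dd Z_r=-Z_r\,\dd r+\tilde\sigma(r,Z_r)\,\dd B_r.$$
For large $V$, define
$$\sigma(x)=\tilde\sigma\big(\log(V/x_1),x_2\big)\quad\text{on the slab }\{V\e^{-t-1}\le x_1\le V\e\}.$$
This function equals $1$ near the boundary of the slab. Its derivatives up to any given order are as small as we wish, if first $L$ and then $V$ are large.

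Extend $\sigma$ to any Lipschitz function with $1\le\sigma^2\le\Lambda$, and start the SDE at $x^z=(V,z,0,\dots,0)$. The process $X^1_r-V\e^{-r}$ is bounded in probability on $[0,t]$, uniformly in $V$, $z$ and the extension. So, as $V\to\infty$, $X$ stays in the slab with probability tending to one, and $\log(V/X^1_r)\to r$ uniformly in probability. Let $Z^z$ be driven by the second coordinate of the Brownian motion. By Gronwall's lemma,
$$\sup_{r\le t}\E|X^2_r-Z^z_r|^2\to0,$$
uniformly in $z$ and in the extension.

For $r\le t$ let $g_r(x)=f_{\vartheta(r)}(\e^rx_2)$. For fixed $L$, the functions $g_r$ and $|\nabla g_r|^q$ are bounded and uniformly continuous, uniformly in $r$. So for $V$ large, \eqref{test} and \eqref{dual} give
$$\tfrac15\le P_rg_r(x^0)-P_rg_r(x^{-\ell})\le C\,\ell\,c_p(r)\,v(\vartheta(r)),\qquad r\le t,\ p=L^2.$$
That is, $c_p(r)\ge c\,v(0)/v(\vartheta(r))$. For each $r_0\in(0,t]$ we have $v(\vartheta(r))=O(L)$ uniformly on $[r_0,t]$. By \eqref{v}, we conclude that
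\begin{equation}\label{block}
c_p(t)\ge p^{\kappa_1+o(1)},\qquad \inf_{r_0\le r\le t}c_p(r)\ge p^{\kappa_1/2+o(1)},\qquad p=L^2,
\end{equation}
whatever the values of $\sigma$ outside the slab.

\medskip
(f) \emph{Conclusion.} Let $(t_k)$ be a sequence of positive rationals in which each of them occurs infinitely often, and let $0<\kappa_k\uparrow\kappa$. Perform the construction for $(t_k,\kappa_k)$, choosing $L_k$ and then $V_k$ so large that the following hold. The slabs are disjoint. The derivatives of $\sigma$ of orders $1,\dots,k$ are at most $\eps$ on the $k$-th slab. Finally, with $p_k=L_k^2\ge k$,
$$c_{p_k}(t_k)\ge p_k^{\kappa_k-1/k},\qquad c_{p_k}(r)\ge k\quad\text{for }1/k\le r\le t_k,$$
which is possible by \eqref{block}. Put $\sigma=1$ outside the slabs. This proves (2) and the lower bound in (1). The upper bound in (1) is Theorem \ref{T1}.\qed

\section{Proof of Theorem \ref{T3}}

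\begin{proof}[Proof of $(1)$]
Let $t\ge1$, $\nu=\delta_xP_t$ and $\eps=1-\kappa-\gamma$. Let $f\ge0$ be bounded and Lipschitz, with $\nu(f>0)\le1/2$ and $\nu(f^2)\le1$. We use the notation of the proof of Theorem \ref{T1}. By Chebyshev's inequality $r_{k+1}^2\le2^{k+1}$, and by the Cauchy--Schwarz inequality $r_{k+1}^2\le C\sum_{j\le k}2^{(k-j)/2}\ell_j^2$. Hence \eqref{layer} with $p=2$ gives
$$\nu\big(f^2\log^\gamma(\e+f^2)\big)\le C\sum_{k\ge1}2^{-k}k^\gamma r_{k+1}^2\le C\sum_{j\ge1}2^{-j}j^\gamma\ell_j^2\le C\nu(|\nabla f|^2).$$
Apply this to the normalized positive and negative parts of $f-m$, where $m$ is a median of a general $f\in C_b^1$. This yields the Poincar\'e inequality for $\nu$. If $\nu(f^2)=1$, a median $m$ of $|f|$ is at most $\sqrt2$, and applying the estimate to $(|f|-m)_+$ yields \eqref{FS} for $\nu$. The constants are uniform in $t\ge1$ and in the mollification of the coefficients. Both inequalities pass to weak limits, and $\delta_xP_t\to\mu$ by Theorem \ref{T1}.
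\end{proof}

\begin{proof}[Proof of $(2)$]
We prescribe the invariant measure and compute the coefficients from it. Let $U$ be smooth on $\R^2$, equal to $|x|^2$ near the origin, and without other critical points. With $\nabla^\perp=(-\partial_2,\partial_1)$, put
$$a[U]=\frac{2\ip x{\nabla U}}{|\nabla U|^2},\qquad \psi[U]=\frac{\ip x{\nabla^\perp U}}{|\nabla U|^2},\qquad b=-x+\tfrac12\nabla a+\nabla^\perp\psi.$$
Where $U=|x|^2$ we have $a=1$ and $\psi=0$. Since $x=\frac a2\nabla U+\psi\nabla^\perp U$,
$$b\,\e^{-U}-\tfrac12\nabla(a\,\e^{-U})=\nabla^\perp(\psi\,\e^{-U})$$
is divergence free. Suppose that $b$ and $\sigma=\sqrt a$ are Lipschitz and that $\e^{-U}$ is integrable. Then $\mu=Z^{-1}\e^{-U}\dd x$ is invariant for \eqref{SDE}, by \cite[Theorem 4.9.17]{EK}.

(a) Let $e_1=(1,0)$, and let $\eta>0$ be small. We claim that for every $k$ there is a function $U_k\ge|x|^2/2$ as above, with $U_k-|x|^2$ compactly supported in $B(e_1,1/2)$, such that
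$$|a[U_k]-1|\le C_0\eta,\qquad |\nabla U_k(e_1)|\le1/k,$$
where $C_0$ is an absolute constant.

For $\vartheta\in(0,\pi]$ let $\Pi(\vartheta)=(1-\cos\vartheta,\sin\vartheta)$. Then $|\Pi|^2=2\Pi_1$, and $|\Pi(\vartheta)|$ is comparable to $\vartheta$. The function $|x|^2$ has gradient $\Pi(\pi)$ at $e_1$. Suppose that $\nabla U(e_1)=\Pi(\vartheta)$, and let $Q=\Pi((1-\eta)\vartheta)-\Pi(\vartheta)$. Then $|Q_1|\le\eta\vartheta^2$ and $|Q_2|\le\eta\vartheta$. Fix $\chi\in C_c^\infty(B(0,1))$ equal to $1$ near $0$. With $y=x-e_1$, put
$$\tilde U(x)=U(x)+\chi(\vartheta y_1/r,\,y_2/r)\,\ip Qy.$$
Then $\nabla\tilde U(e_1)=\Pi((1-\eta)\vartheta)$, and $\nabla(\tilde U-U)=(O(\eta\vartheta^2),O(\eta\vartheta))$ with absolute constants. As $r\to0$, the support of $\tilde U-U$ shrinks to $e_1$, and $\|\tilde U-U\|_\infty\to0$. On this support,
$$a[\tilde U]=\frac{2\Pi_1(\vartheta)+O(\eta\vartheta^2)}{|\Pi(\vartheta)|^2\,(1+O(\eta))}+o(1)=1+O(\eta)+o(1),$$
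while elsewhere $a[\tilde U]=a[U]$. So the errors in $a$ do not accumulate. Finitely many such steps, each with $r$ small enough, prove the claim.

(b) Choose $R_k\ge2$ with $R_{k+1}>3R_k$. Put $U(x)=R_k^2U_k(x/R_k)$ on $B(R_ke_1,R_k/2)$, and $U(x)=|x|^2$ elsewhere. On the $k$-th ball, $a[U](x)=a[U_k](x/R_k)$ and $\psi[U](x)=\psi[U_k](x/R_k)$. So, if $\eta$ is small and the $R_k$ are large enough, $\sigma$ and $b$ satisfy the required bounds. We may also assume that $|\nabla U_k|\le2/k$ on $B(e_1,1/R_k)$.

Take $\chi_0\in C_c^\infty(B(0,1))$ with $\int\chi_0^2=1$, and let $f_k=Z^{1/2}\chi_0(\cdot-R_ke_1)\,\e^{U/2}$. Then $\mu(f_k^2)=1$. Since $U\ge|x|^2/2$,
$$\mu(f_k^2\log f_k^2)\ge R_k^2/8-C,\qquad \mu(|\nabla f_k|^2)\le C+2R_k^2/k^2.$$
Letting $k\to\infty$ shows that \eqref{FS} cannot hold with $\gamma=1$.
\end{proof}

\end{document}
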